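\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\pdim}{dh}
\DeclareMathOperator{\dg}{dg}
\DeclareMathOperator{\db}{db}
\DeclareMathOperator{\df}{def}
\newcommand*{\Ptens}{\mathbin{\widehat\otimes}}
\newcommand*{\CC}{\mathbb C}
\newcommand*{\DD}{\mathbb D}
\newcommand*{\N}{\mathbb N}
\newcommand*{\cO}{\mathscr O}
\newcommand*{\cP}{\mathscr P}
\newcommand*{\cK}{\mathscr K}
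\newcommand*{\cN}{\mathscr N}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\dbar}{\bar\partial}
\newcommand*{\lar}{\leftarrow}

\begin{document}
\title[Extension operators and projective dimension]{Extension operators, Green functions,\\ and the projective dimension\\ of modules of holomorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46M18; secondary 32E10, 32U35, 46E10, 46H25}

\begin{abstract}
Let $X$ be a Stein manifold such that $\cO(X)$ has a Schauder basis; every hyperconvex Stein manifold and every Stein manifold of Liouville type has this property. We prove that, for a closed submanifold $Y\subset X$, the projective dimension of the Fr\'echet $\cO(X)$-module $\cO(Y)$ equals the codimension of $Y$ if and only if there is a continuous linear extension operator from $\cO(Y)$ to $\cO(X)$. It follows that the global dimension and the bidimension of $\cO(X)$ equal $\dim X$. This answers a question of Helemskii for all such manifolds, and in particular for all bounded pseudoconvex domains with Lipschitz boundary. For $X$ of Liouville type, we show that the excess of the projective dimension over the codimension is a biholomorphic invariant of $Y$. It takes all values from $0$ to $\dim Y$, it vanishes exactly when $Y$ is of Liouville type, and it is maximal as soon as one bounded plurisubharmonic function on $Y$ is strictly plurisubharmonic near one point.
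\end{abstract}
\maketitle

\section{Introduction}

If $Y$ is a nonsingular closed subvariety of a nonsingular affine variety $X$, then the algebras of regular functions on $X$ and $Y$ satisfy
\begin{equation}\label{main}
\pdim_{\cO(X)}\cO(Y)=\codim_X Y,
\end{equation}
where $\pdim$ is the projective dimension. The formula also makes sense for a closed submanifold $Y$ of a Stein manifold $X$, if $\cO$ denotes holomorphic functions and $\pdim$ is taken in the sense of Topological Homology \cite{Hel}. A.~Yu.~Pirkovskii \cite{Pir} discovered that its validity then depends on potential theory. He proved that \eqref{main} holds if $X$ and $Y$ are both of \emph{Liouville type}, that is, if they carry no nonconstant plurisubharmonic (psh) functions that are bounded above. He also proved that the left-hand side equals $\dim X$ if $X$ is of Liouville type and $Y$ is \emph{hyperconvex}, that is, has a negative psh exhaustion.

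The case of the diagonal in $X\times X$ leads to a problem of A.~Ya.~Helemskii \cite{Hel31}, with which \cite{Pir} ends. It asks whether the global dimension and the bidimension of $\cO(X)$ are given by
\begin{equation}\label{helem}
\dg\cO(X)=\db\cO(X)=\dim X.
\end{equation}
For products of plane domains this goes back to J.~L.~Taylor \cite{Tay}, and for manifolds of Liouville type it is proved in \cite{Pir}.

The purpose of this paper is to determine exactly when \eqref{main} holds. Our only assumption is that $\cO(X)$ has a Schauder basis, or merely an absolute expansion in the sense of Definition~\ref{def:exp}. In Section~\ref{sect:ext} we prove that
\begin{quote}
\emph{formula \eqref{main} holds if and only if the restriction map $\cO(X)\to\cO(Y)$ has a continuous linear right inverse}
\end{quote}
(Theorem~\ref{thm:ext}). The diagonal always has this property, so \emph{\eqref{helem} holds for all such $X$} (Corollary~\ref{cor:helem}). This covers every hyperconvex Stein manifold, hence every bounded pseudoconvex domain with Lipschitz boundary. It also covers the manifolds of Liouville type, the pseudoconvex Reinhardt domains, and products of all these. In Section~\ref{sect:psh} we put the criterion into geometric form. If $X$ is hyperconvex or of Liouville type, then \eqref{main} holds if and only if each negative psh function on $Y$ is majorized by a negative psh function on $X$. It turns out that \eqref{main} already fails for a complex line in the bidisc.

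We then ask by how much \eqref{main} can fail when $X$ is of Liouville type. In Section~\ref{sect:def} we show that the difference of its two sides depends only on the manifold $Y$. In Section~\ref{sect:green} we prove that
\begin{quote}
\emph{$\pdim_{\cO(X)}\cO(Y)=\dim X$ whenever some bounded psh function on $Y$ is strictly psh near some point}
\end{quote}
(Theorem~\ref{thm:green}). No exhaustion property is needed, so this applies, for instance, to every bounded domain of holomorphy. We also show that all values between $\codim_XY$ and $\dim X$ occur. Two things are not done here. We make no claim about \eqref{helem} when $\cO(X)$ has no absolute expansion, and we do not compute the above difference for every $Y$; see Problem~\ref{prob}.

The proofs in \cite{Pir} rest on the invariants $(DN)$ and $(\Omega)$, and the first of these is absent on hyperconvex manifolds. Our substitute is a nonlinear division theorem, valid on every Stein manifold, in which a single solution is controlled on all compact sets at once (Section~\ref{sect:div}). Its proof follows H\"ormander's Koszul complex method \cite{Hor}, written as in \cite{AW}, with a weight built from the function to be divided. The passage from nonlinear to linear solutions by means of a basis is classical; the closest earlier works are those of B.~S.~Mityagin and G.~M.~Henkin \cite{MH} and of A.~Aytuna \cite{Ay95}. Theorem~\ref{thm:green} is proved by a counting argument based on the $\eps$-entropy of Kolmogorov and Tikhomirov (see \cite{KT,BN}). The way it exploits a small loss of volume was suggested by a lemma of Darvas, Di~Nezza and Lu on compact K\"ahler manifolds \cite{DDL}. Other links between Green functions and the size of $\cO(Y)$ are studied in \cite{Ay22}.

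\section{Preliminaries}

All manifolds are connected, and $\|f\|_K=\sup_K|f|$. We use the homological terminology of \cite{Hel,Pir}. Let $A$ be a unital Fr\'echet algebra. A complex of Fr\'echet $A$-modules is \emph{admissible} if it has a contracting homotopy made of continuous linear maps. A \emph{resolution} of $M$ is an admissible complex $0\lar M\lar Q_0\lar Q_1\lar\cdots$. A module is \emph{projective} if it is a direct summand of a free module $A\Ptens E$, and $\pdim_AM$ is the least length of a projective resolution of $M$. The global dimension $\dg A$ is the supremum of these numbers. The bidimension $\db A$ is the projective dimension of $A$ as a bimodule, and $\dg A\le\db A$.

We need four standard facts; see \cite{Hel} for the first three and \cite[3.1.13]{EP} for the last.
\begin{enumerate}
\item[(a)] If $F\to M$ is an augmented complex of projective modules, not necessarily exact, and $Q\to M$ is a resolution, then there is a chain map $F\to Q$ over $M$, unique up to homotopy. If each $F_j$ is a direct summand of some $A^p$, it is enough that $Q\to M$ be exact.
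\item[(b)] If $\pdim_AM\le k$, $k\ge1$, and $Q$ is a projective resolution of $M=Q_{-1}$, then the kernel of $Q_{k-1}\to Q_{k-2}$ is projective.
\item[(c)] If $M$ has a resolution of length $k$ by modules of projective dimension at most $l$, then $\pdim_AM\le k+l$.
\item[(d)] A bounded exact complex of nuclear projective modules stays exact under each functor $E\Ptens_A(-)$.
\end{enumerate}

Let $Y$ be a closed submanifold of codimension $m$ in a Stein manifold $X$. By a \emph{Forster resolution} we mean an exact sequence
\[
0\lar\cO_Y\lar\cP_0\xleftarrow{d}\cP_1\xleftarrow{d}\cdots\xleftarrow{d}\cP_m\lar0,
\]
where the $\cP_j$ are locally free of finite rank, $\cP_0=\cO_X$, and $\cP_0\to\cO_Y$ is the restriction. The same name is used for the exact complex of the modules $P_j=\cP_j(X)$. Such resolutions exist, and each $\cP_j$ is a direct summand of some $\cO_X^p$; see \cite{For} and \cite[Section~3]{Pir}. They need not be admissible. By \cite[Theorem~3.10]{Pir}, we always have
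\begin{equation}\label{lower}
\pdim_{\cO(X)}\cO(Y)\ge\codim_XY,\qquad\text{and hence}\qquad\dg\cO(X)\ge\dim X.
\end{equation}
An \emph{extension operator} for $Y$ is a continuous linear right inverse of the restriction map $\cO(X)\to\cO(Y)$.

\begin{definition}\label{def:exp}
A Fr\'echet space $E$ has an \emph{absolute expansion} if there are $e_j\in E$ and $\lambda_j\in E^*$ such that $x=\sum_j\lambda_j(x)e_j$ for all $x\in E$, and such that $x\mapsto\sum_j|\lambda_j(x)|\,p(e_j)$ is a continuous seminorm for each continuous seminorm $p$.
\end{definition}

By the Dynin--Mityagin theorem \cite[Chapter~28]{MV}, a Schauder basis of a nuclear Fr\'echet space gives an absolute expansion. The property clearly passes to finite sums and to complemented subspaces. It passes to projective tensor products as well: use the vectors $e_j\otimes e_k'$ and the functionals $\lambda_j\otimes\lambda'_k$.

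\begin{example}\label{ex:basis}
Let $X$ be an $n$-dimensional Stein manifold, and let $\DD$ be the unit disc. If $X$ is hyperconvex, then $\cO(X)\cong\cO(\DD^n)$ as a Fr\'echet space \cite{Zak,Ay88}. If $X$ is of Liouville type, then $\cO(X)\cong\cO(\CC^n)$ \cite{AKT}. If $X$ is a Reinhardt domain, then $\cO(X)$ has a basis of monomials. In all these cases $\cO(X)$ has an absolute expansion, and the class of such $X$ is closed under products. Bounded pseudoconvex domains with Lipschitz boundary are hyperconvex by \cite{Dem87}.
\end{example}

We shall use the two-constants theorem in the following form. If $K_0\subset X$ is a compact set with nonempty interior, then for each compact set $K$ there are a compact set $K'$ and an $\eps>0$ such that
\begin{equation}\label{twoconst}
\|f\|_K^{1+\eps}\le\|f\|_{K_0}^{\eps}\|f\|_{K'}\qquad(f\in\cO(X)^p).
\end{equation}
Our form of H\"ormander's theorem is as follows.

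\begin{lemma}\label{lemma:L2}
Let $X$ be a Stein manifold with a Hermitian metric and an exhaustion by compact sets $K_l$, and let $V$ be a Hermitian holomorphic vector bundle on $X$. For each sequence $(a_l)$ of positive numbers there is a sequence $(b_l)$ with the following property. If $\psi$ is psh and $w$ is a $\dbar$-closed $V$-valued $(0,q)$-form, $q\ge1$, with $\int_{K_l}|w|^2e^{-\psi}\le a_l$ for all $l$, then $w=\dbar v$ with $\int_{K_l}|v|^2e^{-\psi}\le b_l$ for all $l$.
\end{lemma}
\begin{proof}
Since $V$ is a direct summand of a trivial bundle, we may assume that $w$ is scalar. Apply the $L^2$ existence theorem \cite[Chapter~VIII, \S6]{Dem} with a K\"ahler metric and the weight $\psi+\gamma(\phi)$. Here $\phi$ is a smooth strictly psh exhaustion, and $\gamma$ is a rapidly increasing convex function, which can be chosen independently of $\psi$ and $w$.
\end{proof}

\section{Forster resolution and uniform division}\label{sect:div}

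In this section $X$ is an arbitrary Stein manifold of dimension $n$, and $(P,d)$ is a Forster resolution of $\cO(Y)$. We regard sections of $\cP_j$ as $\CC^p$-valued maps. For a single compact set $K$, the next statement is the open mapping theorem. What matters is that $g$ does not depend on $K$.

\begin{prop}\label{prop:div}
Let $0\le i<m$. To each compact set $K\subset X$ one can assign a compact set $K'$ and a constant $C_K$ so that every $f\in d(P_{i+1})$ has a preimage $g\in P_{i+1}$ satisfying
\[
\|g\|_K\le C_K\|f\|_{K'}\quad\text{for all compact sets }K\subset X.
\]
\end{prop}
\begin{proof}
Fix a smooth strictly psh exhaustion $\phi$ with $\min\phi=-1/2$, and put $K_l=\{\phi\le l\}$ for $l\ge0$. Fix a complete Hermitian metric, and let $\rho$ be the distance to $Y$. By homogeneity and \eqref{twoconst}, it suffices to assume that $\|f\|_{K_0}=1$ and to find a preimage $g$ with
\begin{equation}\label{goal}
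\|g\|_{K_k}\le C_{k,\eps}\|f\|_{K_{k+5}}^{1+\eps}\qquad\text{for all }k\ge0,\ \eps>0.
\end{equation}
Throughout, $B$ denotes various locally bounded functions on $X$. Neither these functions nor the constants depend on $f$.

\emph{Step 1: a weight dominating all derivatives of $f$.}
Choose finitely many holomorphic vector fields which span the tangent space at each point. List all their compositions as $D_0=\mathrm{id},D_1,D_2,\dots$. Choose $c_j>0$ so that $c_j\|D_jF\|^2_{K_l}\le2^{-j}\|F\|^2_{K_{l+1}}$ for all $F\in\cO(X)^p$ and $l\le j$. Put
\[
W=\Bigl(1+\sum_jc_j|D_jf|^2\Bigr)^{1/2}.
\]
Then $\log W$ is a continuous psh function, and
\begin{equation}\label{W}
\|W\|_{K_l}\le C_l\|f\|_{K_{l+1}}.
\end{equation}
Each partial derivative of $f$ in a fixed chart is locally bounded by a constant multiple of $W$.

\emph{Step 2: a holomorphic solution near $Y$.}
By the Docquier--Grauert theorem \cite[Theorem~3.3.3]{Fn}, a Stein neighborhood $\Omega$ of $Y$ can be identified with a neighborhood of the zero section in the normal bundle $\pi\colon\cN\to Y$. Let $\cK_j=\bigwedge^j\pi^*\cN^*$ be the bundle of holomorphic $j$-forms along the fibers. Contraction with the Euler vector field $\xi$ makes $\cK$ into a locally free resolution of $\cO_Y$ on $\Omega$. By Cartan's Theorem~B, there are holomorphic chain maps $a\colon\cP\to\cK$ and $b\colon\cK\to\cP$ over $\cO_Y$, and holomorphic maps $c\colon\cP_j\to\cP_{j+1}$, such that
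\[
1=ba+dc+cd\quad\text{on }\Omega.
\]
Now shrink $\Omega$ so that it is invariant under the fiberwise dilations $\mu_t$, $0\le t\le1$.

Let $\partial'$ be the exterior derivative along the fibers. The form $af$ is a boundary. Hence its contraction with $\xi$ vanishes, and $\mu_0^*(af)=0$. By Cartan's formula, $af$ is the contraction of $\xi$ with $\int_0^1\mu_t^*\partial'(af)\,dt/t$. Therefore
\[
g_0=cf+b\int_0^1\mu_t^*\partial'(af)\,\frac{dt}{t}
\]
is holomorphic on $\Omega$ and satisfies $dg_0=f$.

For $l\ge1$, choose $\delta_l>0$ so small that the set $\{x\in K_l:\rho(x)\le\delta_l\}$ lies in $\Omega$, that $\rho^2$ is smooth near it, and that for each of its points $x$ the segment $\{\mu_tx\}$ lies in a coordinate ball in $K_{l+1}$ centered at $x$ of radius $O(\rho(x))$. The value $g_0(x)$ is controlled by $f$ and its first derivatives on this segment. Taylor's formula at $x$, together with Step~1 and Cauchy's inequalities, gives for every $r\ge1$
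\[
|g_0(x)|\le C_{l,r}\bigl(W(x)+\rho(x)^r\|f\|_{K_{l+2}}\bigr)\qquad(x\in K_l,\ \rho(x)\le\delta_l).
\]
We may assume that $C_{l,r}\ge\max(r,1/\delta_l)$. Put
\[
\Lambda_l=\min_{r\ge1}2C_{l,r}\|f\|_{K_{l+2}}^{1/r}.
\]
For the minimizing $r$ we have $\Lambda_l^{-r}\|f\|_{K_{l+2}}\le1\le W$. Consequently,
\begin{gather}
|g_0|\le\Lambda_lW\quad\text{on }\{x\in K_l:\rho(x)\le1/\Lambda_l\},\label{g0}\\
1\le\Lambda_l\le C_{l,\eps}\|f\|^\eps_{K_{l+2}}\quad\text{for every }\eps>0.\label{Lambda}
\end{gather}

\emph{Step 3: a smooth global solution.}
On $X\setminus Y$ the complex of vector bundles $\cP$ is exact, so there is a smooth bundle map $\sigma$ with $d\sigma+\sigma d=1$. Near $Y$ we take $\sigma=b\kappa a+c$, where $\kappa$ is exterior multiplication by $\langle\,\cdot\,,\xi\rangle/|\xi|^2$; elsewhere we patch by a partition of unity. Then
\[
|\sigma|\le B(1+\rho^{-1}),\qquad|\dbar\sigma|\le B(1+\rho^{-1})^2.
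\]
Let $D=d+\dbar$ act on $\cP$-valued $(0,q)$-forms with the usual sign rule, so that $D^2=0$. We have $D\sigma+\sigma D=1+\tau$, where $\tau$ is multiplication by $\dbar\sigma$. The operator $\tau$ commutes with $D$, and $\tau^{n+1}=0$. Hence $H=\sigma(1+\tau)^{-1}$ is a bundle map on $X\setminus Y$ satisfying
\[
DH+HD=1,\qquad|H|\le B(1+\rho^{-1})^{2n+1}.
\]

Fix a smooth partition of unity $(\beta_l)_{l\ge1}$ with $\supp\beta_l\subset\{l-2\le\phi\le l\}$. Fix a smooth function $\chi_0\colon[0,\infty)\to[0,1]$ equal to $1$ on $[0,1/4]$ and to $0$ on $[1,\infty)$. Put
\[
\chi=\sum_l\beta_l\,\chi_0(\Lambda_l^2\rho^2),\qquad\Lambda(x)=\max\{\Lambda_l:x\in\supp\beta_l\}.
\]
Then $|\dbar\chi|\le B\Lambda$, and $\chi=1$ near each point where $\rho<1/(2\Lambda)$. By \eqref{g0}, $|g_0|\le\Lambda W$ on $\supp\chi$. The form
\[
f_1=f-D(\chi g_0)=(1-\chi)f-\dbar\chi\wedge g_0
\]
is $D$-closed, vanishes where $\rho<1/(2\Lambda)$, and satisfies $|f_1|\le B\Lambda^2W$. Therefore $u=\chi g_0+Hf_1$ is smooth on $X$, and
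\begin{equation}\label{u}
Du=f,\qquad|u|\le B\Lambda^{2n+3}W.
\end{equation}

\emph{Step 4: the holomorphic correction.}
The locally finite sum
\[
\varphi=\sum_{l\ge1}\max(\phi-l+3,0)\log\Lambda_l
\]
is a continuous psh function, and $\varphi\ge\log\Lambda$. On $K_{k+1}$ only the terms with $l\le k+3$ are present. So, by \eqref{W} and \eqref{Lambda}, the psh function $\psi=2\log W+2(2n+3)\varphi$ satisfies
\begin{equation}\label{psi}
\|e^{\psi/2}\|_{K_{k+1}}\le C_{k,\eps}\|f\|_{K_{k+5}}^{1+\eps}\quad\text{for every }\eps>0.
\end{equation}
By \eqref{u}, the integrals $\int_{K_l}|u|^2e^{-\psi}$ are bounded independently of $f$.

Write $u=u_0+\dots+u_n$, where $u_q$ is a $(0,q)$-form with values in $\cP_{i+1+q}$. Then $\dbar u_n=0$. Solve $\dbar v=u_n$ by Lemma~\ref{lemma:L2}, and replace $u$ by $u-Dv$. This removes $u_n$. It preserves the equation $Du=f$, in the sense of distributions, and the integrals remain bounded independently of $f$. The new top component is again $\dbar$-closed, so we can continue. After $n$ steps we obtain a section $g$ of $\cP_{i+1}$ with $\dbar g=0$, $dg=f$, and $\int_{K_l}|g|^2e^{-\psi}\le C_l$. The mean value inequality and \eqref{psi} now give \eqref{goal}.
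\end{proof}

\section{Extension operators and projective dimension}\label{sect:ext}

We first prove the half of the criterion which needs no assumption on $X$.

\begin{prop}\label{prop:nec}
Let $Y$ be a closed submanifold of a Stein manifold $X$. If $\pdim_{\cO(X)}\cO(Y)=\codim_XY$, then $Y$ admits an extension operator.
\end{prop}
\begin{proof}
Put $A=\cO(X)$, $M=\cO(Y)$, and $m=\codim_XY$; we may assume that $m\ge1$. Let $I\subset A$ be the ideal of $Y$. Let $J$ be the set of all $u\in M$ for which there is a continuous linear map $T\colon M\to A$ with $(Tf)|_Y=uf$ for all $f\in M$. This is an ideal, and we must show that $1\in J$.

By (b), truncating the bar resolution gives a projective resolution $Q$ of $M$ of length $m$ with nuclear terms. The module $Q_m$ is a subspace of $Q_{m-1}=\cO(X^m\times Y)$, so it has a continuous norm. Since $Q_m$ is projective, the action map $A\Ptens Q_m\to Q_m$ has a right inverse morphism
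\[
\iota\colon Q_m\to A\Ptens Q_m=\cO(X,Q_m).
\]
Each $\lambda\in Q_m^*$ gives a morphism $\hat\lambda=(1\otimes\lambda)\iota\colon Q_m\to A$.

\emph{Elements of $J$.}
For $h=(h_1,\dots,h_m)\in I^m$, let $K(h)$ be the Koszul complex of $h$ over $A$, and let $e$ be the generator of its top term. The complex of free modules $K(h)\Ptens M$ is augmented to $M$ by $a\otimes f\mapsto af$. By (a), there is a chain map $\Theta\colon K(h)\Ptens M\to Q$ over $M$. Put
\[
\Theta^f=\Theta(\,\cdot\otimes f)\colon K(h)\to Q,\qquad\theta(f)=\Theta^f(e)\in Q_m.
\]
The map $\theta$ is linear and continuous. If $F\in A$ extends $f$, then the chain maps $\Theta^f$ and $F\Theta^1$ both cover the map $a\mapsto af$, so they are homotopic. Since $Q_{m+1}=0$, this gives $\theta(f)-F\theta(1)\in\sum_jh_jQ_m$. Thus $T=\hat\lambda\theta$ satisfies $(Tf)|_Y=f\cdot(T1)|_Y$. We conclude that
\begin{equation}\label{inJ}
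\hat\lambda(\theta(1))|_Y\in J\qquad(\lambda\in Q_m^*).
\end{equation}

\emph{Nonvanishing.}
Suppose that the differentials of $h_1,\dots,h_m$ are independent at $y\in Y$. We claim that $(\iota\theta(1))(y)\ne0$. Let $P$ be a Forster resolution. By (a), there are chain maps $\alpha\colon K(h)\to P$ and $\beta\colon P\to Q$ over $M$, and $\Theta^1$ is homotopic to $\beta\alpha$.

Apply the functor $\CC_y\Ptens_A(-)$, where $\CC_y$ is the evaluation module at $y$. The map $\beta$ remains a quasi-isomorphism, by (d) applied to its cone. The map $\alpha$ becomes a quasi-isomorphism, because on the stalks at $y$ it is a map between two free resolutions of $\cO_{Y,y}$ and hence a homotopy equivalence. The complex $\CC_y\Ptens_AK(h)$ has zero differential. It follows that $\theta(1)$ has a nonzero image in $\CC_y\Ptens_AQ_m$. The morphism $\iota$ has a left inverse, so it remains injective, and the claim follows.

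\emph{Conclusion.}
Let $S\subset Y$ be countable. For each $y\in S$, the set of all $h$ with independent differentials at $y$ is open and dense in the Fr\'echet space $I^m$. By Baire's theorem, one $h$ serves all $y\in S$. Apply Baire's theorem again, in the Banach space of functionals bounded with respect to a continuous norm on $Q_m$. We obtain a $\lambda$ which is nonzero on each of the vectors $(\iota\theta(1))(y)$, $y\in S$. By \eqref{inJ}, some element of $J$ has no zeros in $S$.

Now choose $u_0,\dots,u_{\dim Y}\in J$ successively, so that each $u_j$ is nonzero at a point of every irreducible component of the common zero set of its predecessors. These functions have no common zeros, and so $1\in J$ by Cartan's Theorem~B.
\end{proof}

\begin{theorem}\label{thm:ext}
Let $X$ be a Stein manifold such that $\cO(X)$ has an absolute expansion (for example, a Schauder basis). For a closed submanifold $Y\subset X$, the following conditions are equivalent:
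\begin{enumerate}
\item[(i)] $\pdim_{\cO(X)}\cO(Y)=\codim_XY$;
\item[(ii)] $Y$ admits an extension operator;
\item[(iii)] each Forster resolution of $\cO(Y)$ over $\cO(X)$ is admissible.
\end{enumerate}
\end{theorem}
\begin{proof}
The implication (iii)$\Rightarrow$(i) follows from \eqref{lower}, and (i)$\Rightarrow$(ii) is Proposition~\ref{prop:nec}. Assume (ii), and let $Z_i=d(P_{i+1})$ be the kernel of the map leaving $P_i$. By (ii), $Z_0$ is complemented in $P_0$.

Suppose that $i<m$ and that $Z_i$ is complemented in $P_i$. Then $Z_i$ is complemented in some $\cO(X)^p$, so it has an absolute expansion $(e_j,\lambda_j)$. Let $g_j\in P_{i+1}$ be the preimage of $e_j$ given by Proposition~\ref{prop:div}. For $f\in Z_i$ and each compact set $K$ we have
\[
\sum_j|\lambda_j(f)|\,\|g_j\|_K\le C_K\sum_j|\lambda_j(f)|\,\|e_j\|_{K'},
\]
and the right-hand side is a continuous seminorm on $Z_i$. Hence $f\mapsto\sum_j\lambda_j(f)g_j$ is a continuous linear right inverse of $d\colon P_{i+1}\to Z_i$. Therefore $Z_{i+1}$ is complemented in $P_{i+1}$. By induction, the resolution is admissible.
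\end{proof}

\begin{corollary}\label{cor:helem}
Let $X$ be a Stein manifold such that $\cO(X)$ has an absolute expansion. Then
\[
\dg\cO(X)=\db\cO(X)=\dim X.
\]
In particular, this holds for every hyperconvex Stein manifold.
\end{corollary}
\begin{proof}
The space $\cO(X\times X)=\cO(X)\Ptens\cO(X)$ has an absolute expansion, and $f\mapsto f\otimes1$ is an extension operator for the diagonal. Theorem~\ref{thm:ext} gives $\db\cO(X)=\dim X$. The rest follows from \eqref{lower} and Example~\ref{ex:basis}.
\end{proof}

\begin{remark}
The proof shows that each Forster resolution of the diagonal is admissible. If $X$ is a domain in $\CC^n$, the Koszul complex of the functions $z_j-w_j$ is such a resolution. We thus obtain continuous linear maps $T_j\colon\cO(X)\to\cO(X\times X)$ with
\[
f(z)-f(w)=\sum_j(z_j-w_j)(T_jf)(z,w).
\]
Moreover, the Liouville hypothesis enters \cite[Section~5]{Pir} only through the admissibility of Forster resolutions. So the Van den Bergh isomorphisms of \cite[Theorem~5.13]{Pir} hold for all manifolds in Corollary~\ref{cor:helem}.
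\end{remark}

\section{Plurisubharmonic majorants and projective dimension}\label{sect:psh}

For the two classes of manifolds considered in \cite{Pir}, condition (ii) of Theorem~\ref{thm:ext} can be expressed by psh functions. A criterion of this kind for extension operators is due to Aytuna \cite{Ay95}. We include a short proof of the version that we need.

\begin{theorem}\label{thm:psh}
Let $X$ be a Stein manifold which is hyperconvex or of Liouville type, and let $Y\subset X$ be a closed submanifold. Then $\pdim_{\cO(X)}\cO(Y)=\codim_XY$ if and only if
\begin{equation}\label{maj}
\parbox{0.82\textwidth}{for each negative psh function $u$ on $Y$ there is a negative psh function $v$ on $X$ with $u\le v|_Y$.}
\end{equation}
If $X$ is of Liouville type, this means that $Y$ is of Liouville type.
\end{theorem}
\begin{proof}
We may assume that $s=\dim Y\ge1$. By Theorem~\ref{thm:ext}, we have to compare \eqref{maj} with the existence of an extension operator. For a bounded psh function $u$ on $Y$, put
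\[
Y_u=\{(y,\lambda)\in Y\times\CC:|\lambda|<e^{-u(y)}\}.
\]
This is a Stein manifold. We use the same notation for $X$.

Let $T$ be an extension operator, and let $u$ be negative and psh. We may assume that $u\ge-1$. Interpolating along a discrete sequence, we find $F=\sum_jf_j(y)\lambda^j\in\cO(Y_u)$ which is unbounded near every boundary point of $Y_u$ in $Y\times\CC$. On each compact subset of $Y$ we have $|f_j|\le Cr^j$ with some $r<1$. The same is then true of $Tf_j$ on compact subsets of $X$. Hence
\[
v=\max\bigl\{\bigl(\limsup_j j^{-1}\log|Tf_j|\bigr)^*,\,-1\bigr\}
\]
is a negative psh function on $X$. By Hartogs' lemma, $\sum_j\lambda^jTf_j$ is holomorphic on $X_v$. If $v(y)<u(y)$ for some $y\in Y$, then $F$ is bounded near the boundary point $(y,e^{-u(y)})$, which is impossible. This proves \eqref{maj}.

Conversely, assume \eqref{maj}. If $X$ is of Liouville type, then $v$ is constant, so each negative psh function on $Y$ has a negative supremum. By the maximum principle, $Y$ is of Liouville type. An extension operator then exists by \cite[Corollary~4.2]{Pir}. This also proves the last assertion.

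If $X$ is hyperconvex, then so is $Y$. Let $e_\gamma\in\cO(Y)$ be the images of the monomials $\zeta^\gamma$ under an isomorphism $\cO(\DD^s)\to\cO(Y)$. On each compact subset of $Y$ we have $|e_\gamma|\le Cr^{|\gamma|}$ with some $r<1$. So
\[
u=\max\bigl\{\bigl(\limsup_{|\gamma|\to\infty}|\gamma|^{-1}\log|e_\gamma|\bigr)^*,\,-1\bigr\}
\]
is negative and psh. Let $v\ge-1$ be a majorant as in \eqref{maj}. By Hartogs' lemma, the functions $\lambda^{|\gamma|}e_\gamma(y)$ form a bounded, hence relatively compact, subset of $\cO(Y_{v|_Y})$. The restriction map from $\cO(X_v)$ to this space is a surjection of Fr\'echet spaces, so it lifts compact sets. Thus our functions extend to a bounded family $G_\gamma\in\cO(X_v)$.

Let $E_\gamma\in\cO(X)$ be the coefficient of $\lambda^{|\gamma|}$ in $G_\gamma$. Then $E_\gamma|_Y=e_\gamma$. Since $v<0$, Cauchy's inequalities give $|E_\gamma|\le Cr^{|\gamma|}$, with some $r<1$, on each compact subset of $X$. Hence $\sum c_\gamma e_\gamma\mapsto\sum c_\gamma E_\gamma$ is an extension operator.
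\end{proof}

\begin{example}
Let $Y=\{(z,w)\in\DD^2:w=z+1\}$. In the coordinate $z$, this is a lens whose two corners have angle $2\pi/3$. On the bisector, at distance $r$ from a corner, the Green function of $Y$ is comparable to $-r^{3/2}$. On the other hand, each negative psh function $v$ on $\DD^2$ satisfies $v\le c\log\max(|z|,|w|)$ near the boundary, with some $c>0$. On the bisector this is comparable to $-r$. So \eqref{maj} fails. By Theorem~\ref{thm:psh} and Corollary~\ref{cor:helem},
\[
\pdim_{\cO(\DD^2)}\cO(Y)=2,\quad\text{although}\quad\codim_{\DD^2}Y=1.
\]
By contrast, \eqref{main} holds for every affine section of a ball, since such a section is a holomorphic retract.
\end{example}

\section{Independence of the embedding}\label{sect:def}

\begin{prop}\label{prop:indep}
Let $Y$ be a Stein manifold. The number
\[
e(Y,X)=\pdim_{\cO(X)}\cO(Y)-\codim_XY
\]
is the same for all closed embeddings of $Y$ into Stein manifolds $X$ of Liouville type.
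\end{prop}
\begin{proof}
Put $M=\cO(Y)$, $A=\cO(X)$, $B=\cO(\CC^N)$, and $n=\dim X$. Suppose first that $X$ is embedded in $\CC^N$. By Theorem~\ref{thm:psh}, $\pdim_BA=N-n$. Hence each projective $A$-module has dimension at most $N-n$ over $B$. By (c), the composite embedding satisfies
\begin{equation}\label{e1}
e(Y,\CC^N)\le e(Y,X).
\end{equation}

Now let $j\colon Y\to\CC^N$ be any closed embedding, and embed $Y$ in $X\times\CC^N$ as the graph of $j$. We claim that
\begin{equation}\label{e2}
e(Y,X)\le e(Y,X\times\CC^N)\le e(Y,\CC^N).
\end{equation}
Since $j$ extends holomorphically to $X$, an automorphism of $X\times\CC^N$ takes the graph to $Y\times\{0\}$. For this position of $Y$, a projective resolution of $M$ over $A\Ptens B$ is obtained by tensoring one over $A$ with the Koszul resolution of $\CC_0$ over $B$. Let $E$ be an $A$-module, and let the coordinates of $\CC^N$ act on it by zero. Computing with the above resolution, we see that $\Ext^p_A(M,E)$ is a direct summand of $\Ext^{p+N}_{A\Ptens B}(M,E)$. This gives the first inequality.

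For the second, return to the graph. Let $P\to A$ be a Forster resolution of the diagonal in $X\times X$. It is admissible and consists of projective right $A$-modules, so it splits as a complex of right $A$-modules. Hence $P\Ptens_AM\to M$ is a resolution of length $n$ over $A\Ptens B$. Its terms are direct summands of finite sums of copies of $A\Ptens M$, where $A$ acts on the first factor and $B$ on the second. They have dimension at most $\pdim_BM$. So $\pdim_{A\Ptens B}M\le n+\pdim_BM$ by (c), which proves \eqref{e2}.

Taking a Euclidean space for $X$ in \eqref{e2}, we see that $e$ is the same for all embeddings into Euclidean spaces. Now \eqref{e1} and \eqref{e2} give the result.
\end{proof}

\begin{definition}
The common value of $e(Y,X)$ is called the \emph{defect} of $Y$ and is denoted by $\df Y$.
\end{definition}

By \eqref{lower} and Corollary~\ref{cor:helem}, we have $0\le\df Y\le\dim Y$. By Theorem~\ref{thm:psh}, $\df Y=0$ if and only if $Y$ is of Liouville type.

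\begin{prop}\label{prop:prod}
If $Y_1$ and $Y_2$ are Stein manifolds and $Y_1$ is of Liouville type, then $\df(Y_1\times Y_2)=\df Y_2$.
\end{prop}
\begin{proof}
Embed $Y_2$ in $\CC^N$, and use the ambient manifold $Y_1\times\CC^N$, which is of Liouville type. Put $A=\cO(Y_1)$, $B=\cO(\CC^N)$, and $M=\cO(Y_2)$. Tensoring a resolution with $A$ gives $\pdim_{A\Ptens B}(A\Ptens M)\le\pdim_BM$. The opposite inequality holds because projective $A\Ptens B$-modules are projective over $B$, and $M$ is a direct summand of the $B$-module $A\Ptens M$.
\end{proof}

\section{Green points and projective dimension}\label{sect:green}

Let $Y$ be a Stein manifold of dimension $s\ge1$. We say that $y\in Y$ is a \emph{Green point} if some bounded psh function on $Y$ is strictly psh near $y$. The name reflects the fact, used below, that there is then a negative psh function with a strict logarithmic pole at $y$; cf.\ \cite{Pol}. Hyperconvex manifolds have Green points. So do relatively compact domains in Stein manifolds, and all manifolds with $s$ bounded holomorphic functions whose differentials are independent somewhere.

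Fix a closed embedding $Y\subset\CC^N$, $N\ge2$, with coordinate functions $z_1,\dots,z_N\in\cO(Y)$. By a \emph{ball} we mean a nonempty set $\{y\in Y:|z(y)|\le r\}$, where $r>1$ is a regular value of $|z|$ on $Y$. We write $L\Subset D$ if the ball $L$ has a smaller radius than the ball $D$, and we put
\[
U_L=\{f\in\cO(Y):\|f\|_L\le1\}.
\]

The first lemma says that a Green point produces many bounded functions. It is essential that $c$ does not depend on $D$.

\begin{lemma}\label{lemma:many}
Suppose that $Y$ has a Green point. Then there are a compact set $K\subset Y$ and a constant $c>0$ with the following property. For each ball $D$ and all large $t$, the set $\frac12e^tU_D$ contains at least $\exp(ct^{s+1})$ functions whose pairwise differences satisfy $\|f-f'\|_K\ge1$.
\end{lemma}
\begin{proof}
Let $u$ be bounded and psh on $Y$, and strictly psh in a chart $\zeta$ centered at $y$. After rescaling, the chart contains the closed unit polydisc $K$. Let $\chi$ be a cutoff function supported in the chart and equal to $1$ near $K$. For a large constant $C_0$, the function $v=C_0u+\chi\log|\zeta|$ is psh. It is bounded above on $Y$, it is bounded on $\supp d\chi$, and $v-\log|\zeta|$ is bounded near $y$.

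Let $Q$ be a polynomial in $\zeta$ of degree less than $p$ with coefficients in $\{0,1,\dots,2^p\}$. Solve $\dbar w=Q\,\dbar\chi$ by Lemma~\ref{lemma:L2}, with the weight $2(p+s)v+C_1p$. Here $C_1$ is chosen, independently of $p$ and $Q$, so that the weighted $L^2$ norm of $Q\,\dbar\chi$ is at most $1$. Then $w$ is holomorphic near $y$ and vanishes there to order at least $p$. So $f_Q=\chi Q-w$ belongs to $\cO(Y)$, and $Q$ is its Taylor polynomial at $y$. Moreover, $\|f_Q\|_D\le C_De^{C_2p}$, where $C_2$ does not depend on $D$.

By Cauchy's inequalities, $\|f_Q-f_{Q'}\|_K\ge1$ for $Q\ne Q'$. There are at least $\exp(c_1p^{s+1})$ such polynomials, with $c_1>0$. It remains to take $p=\lfloor t/(2C_2)\rfloor$.
\end{proof}

The second lemma holds for every $Y$. It says that, for a large ball $D$, the set $U_D$ is not much bigger than $U_{L'}$, however large $L'$ may be.

\begin{lemma}\label{lemma:stab}
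Let $L$ be a ball, and let $a,\eta>0$. There is a ball $D\Supset L$ with the following property. For each ball $L'\Supset D$ there are infinitely many $t\in\N$ such that $U_D$ is covered by at most $\exp(\eta t^{s+1})$ translates of $e^tU_{L'}+e^{-at}U_L$.
\end{lemma}
\begin{proof}
Suppose not. Then there are balls $L\Subset D_1\Subset D_2\Subset\cdots$ such that, for each $j$ and all large $t$, no such covering exists for the pair $(D_j,D_{j+1})$. Consequently, $U_{D_j}$ contains a set $S_j$ of more than $\exp(\eta t^{s+1})$ functions whose pairwise differences lie outside $e^tU_{D_{j+1}}+e^{-at}U_L$.

Fix $J\in\N$, and take $t$ so large that $S_1,\dots,S_J$ exist and $e^t\ge2J$. The sums $f_1+\dots+f_J$ with $f_j\in S_j$ lie in $JU_{D_1}$. The difference of the sums of two distinct tuples lies outside $e^{-at}U_L$. Indeed, otherwise we would have $f_j-f_j'\in2JU_{D_{j+1}}+e^{-at}U_L$ for the first index $j$ with $f_j\ne f'_j$.

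Now cover $L$ by finitely many coordinate polydiscs whose doubles lie in $D_1$. For $\tau\ge1$, a function in $U_{D_1}$ is determined on $L$, up to an error $e^{-\tau}$, by $O(\tau^s)$ Taylor coefficients, each known up to an error $e^{-O(\tau)}$. So a subset of $U_{D_1}$ whose pairwise differences lie outside $e^{-\tau}U_L$ has at most $\exp(C\tau^{s+1})$ elements, where $C$ depends only on $L$ and $D_1$. Thus
\[
J\eta t^{s+1}\le C(at+\log J)^{s+1}\quad\text{for all large }t.
\]
This is false if $J\eta>Ca^{s+1}$.
\end{proof}

We also need the relative extremal function $\omega_D$ of a pair of balls $L\Subset D$, normalized to be $0$ on $L$ and $1$ on $\partial D$. As $L$ and $D$ have smooth boundaries, it is continuous; see \cite{Zak74} and \cite[Section~4.5]{Kl}. We extend it to a continuous psh function on $Y$ by the formula $1+C(|z|^2-r^2)$, where $r$ is the radius of $D$ and $C$ is large. If $h\in\cO(Y)$ satisfies $\|h\|_L\le e^\alpha$ and $\|h\|_D\le e^\beta$ with $\alpha\le\beta$, then
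\begin{equation}\label{omega}
\log|h|\le\alpha+(\beta-\alpha)\,\omega_D\quad\text{on }D.
\end{equation}

\begin{lemma}\label{lemma:G}
Let $\omega$ be a continuous psh function on $Y$, and let $D$ be a ball. There are functions $G_t\in\cO(Y)$, $t\in\N$, such that $|G_t|\le e^{t(\omega+1)}$ on $D$ for large $t$, and $\liminf_t t^{-1}\log|G_t|\ge\omega-1$ almost everywhere on $D$.
\end{lemma}
\begin{proof}
Extend $\omega$, by a holomorphic retraction, to a pseudoconvex neighborhood of $Y$ in $\CC^N$. Bremermann's theorem \cite{Bre} gives $q\in\N$ and $\Gamma_1,\dots,\Gamma_k\in\cO(Y)$ with
\[
\bigl|q^{-1}\log\max_j|\Gamma_j|-\omega\bigr|<1/2\quad\text{on }D.
\]
We may assume that no two of the functions $|\Gamma_j|$ coincide. They are then pairwise different almost everywhere, and $G_t=\sum_j\Gamma_j^{\lfloor t/q\rfloor}$ has the required properties.
\end{proof}

\begin{theorem}\label{thm:green}
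Let $X$ be a Stein manifold of Liouville type, and let $Y\subset X$ be a closed submanifold which has a Green point. Then $\pdim_{\cO(X)}\cO(Y)=\dim X$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:indep}, we may assume that $X=\CC^N$. Put $B=\cO(\CC^N)$ and $M=\cO(Y)$. Since $\dg B=N$, it suffices to derive a contradiction from the assumption $\pdim_BM\le N-1$. Let $K$ and $c$ be as in Lemma~\ref{lemma:many}.

\emph{Step 1: a division formula.}
Denote the coordinates in $B$ by $w_1,\dots,w_N$. The Koszul complex of the operators $w_i-z_i$ on $B\Ptens M=\cO(\CC^N\times Y)$ is a free resolution of $M$ of length $N$ \cite{Tay}. By (b), its last differential has a left inverse morphism. So there are continuous linear maps $\Phi_i\colon M\to\cO(\CC^N\times Y)$ with
\[
\sum_i\bigl(w_i\Phi_i(f)-\Phi_i(z_if)\bigr)=1\otimes f\qquad(f\in M).
\]
Write $\Phi_i(f)=\sum_\alpha w^\alpha\Phi_{i,\alpha}(f)$. Take the coefficient of $w^\alpha$ in the above identity, with $z^\alpha f$ in place of $f$, and sum over $|\alpha|<p$. The sum telescopes to
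\[
f=-\sum_i\sum_{|\alpha|=p-1}\Phi_{i,\alpha}(z_iz^\alpha f).
\]
By continuity and Cauchy's inequalities, for each $R\ge1$ there is a ball $L_R$ with $\|\Phi_{i,\alpha}(g)\|_K\le C_RR^{-|\alpha|}\|g\|_{L_R}$. Put $L=L_1$. Whenever $z^\beta f=g_\beta+h_\beta$ with $g_\beta,h_\beta\in M$ for all $|\beta|=p$, we therefore have
\begin{equation}\label{key}
\|f\|_K\le C_R'\,p^N\max_{|\beta|=p}\bigl(R^{-p}\|g_\beta\|_{L_R}+\|h_\beta\|_L\bigr).
\end{equation}

\emph{Step 2: choice of parameters.}
Let $D$ be given by Lemma~\ref{lemma:stab} for the ball $L$, with $a=55$ and $\eta=c/2$. Choose $\eps>0$ so that $|z|^\eps\le e$ on $D$. Next choose $R$ with $\eps\log R\ge24$, and then a ball $L'$ larger than both $D$ and $L_R$. Let $\omega_D$ and $\omega'$ be the extremal functions of the pairs $(L,D)$ and $(L,L')$. Let $G_t$ be given by Lemma~\ref{lemma:G} for $\omega=24\omega_D$. From now on, $t$ runs over the large members of the infinite set given by Lemma~\ref{lemma:stab} for $L'$, and all constants are independent of $t$.

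\emph{Step 3: functions which are small on a shell.}
We have $\|G_t\|_L\le e^t$ and $\|G_t\|_D\le e^{25t}$. As $f$ runs over the family of Lemma~\ref{lemma:many}, the products $e^{-26t}G_tf$ lie in $U_D$. Since $\eta<c$, two of them lie in the same translate of $e^tU_{L'}+e^{-55t}U_L$. Let $f_t$ be the difference of the corresponding functions. Then
\begin{gather*}
\|f_t\|_K\ge1,\qquad\|f_t\|_D\le e^t,\\
G_tf_t=g+h,\qquad\|g\|_{L'}\le2e^{27t},\qquad\|h\|_L\le e^{-28t},
\end{gather*}
with $g,h\in M$. It follows that $\|h\|_D\le e^{28t}$ and $\|g\|_L\le e^{3t}$. By \eqref{omega},
\[
|h|\le1\ \text{ on }\{\omega_D\le1/2\},\qquad|g|\le e^{t(3+25\omega')}\ \text{ on }L'.
\]
Almost everywhere on the open shell $S=\{1/3<\omega_D<1/2\}$, we have $\liminf t^{-1}\log|G_t|\ge7$. Hence
\[
\limsup_t t^{-1}\log|f_t|\le25\omega'-4\quad\text{almost everywhere on }S.
\]
The functions $t^{-1}\log|f_t|$ are psh and at most $1$ on $D$, and $\omega'$ is continuous.

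Fix a smooth function $\chi\colon Y\to[0,1]$ which equals $1$ near $\{\omega_D\le1/3\}$ and is supported in $\{\omega_D<1/2\}$. Then $\supp d\chi$ is a compact subset of $S$. By Hartogs' lemma, for large $t$,
\begin{equation}\label{shell}
|f_t|\le e^{t(25\omega'-3)}\quad\text{on }\supp d\chi.
\end{equation}

\emph{Step 4: the contradiction.}
Let $p=\lfloor\eps t\rfloor$ and $|\beta|=p$, so that $|z^\beta|\le e^t$ on $D$. By \eqref{shell} and Lemma~\ref{lemma:L2}, there is a function $v_\beta$ with
\[
\dbar v_\beta=z^\beta f_t\,\dbar\chi,\qquad\int_{L'}|v_\beta|^2e^{-2t(25\omega'-2)}\le C.
\]
Put $g_\beta=\chi z^\beta f_t-v_\beta\in M$ and $h_\beta=z^\beta f_t-g_\beta$. On a fixed neighborhood of $L$ we have $h_\beta=v_\beta$ and $25\omega'<1$, while $\omega'\le1$ on $L'$. The mean value inequality gives
\[
\|h_\beta\|_L\le Ce^{-t},\qquad\|g_\beta\|_{L_R}\le Ce^{23t}.
\]
Since $R^{-p}\le Re^{-24t}$, inequality \eqref{key} yields $1\le\|f_t\|_K\le Ct^Ne^{-t}$. This is false for large $t$.
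\end{proof}

\begin{corollary}\label{cor:values}
Let $Y_1$ be a Stein manifold of Liouville type, and let $Y_2$ be a Stein manifold with a Green point. If $Y=Y_1\times Y_2$ is embedded in any way as a closed submanifold of a Stein manifold $X$ of Liouville type, then
\[
\pdim_{\cO(X)}\cO(Y)=\codim_XY+\dim Y_2.
\]
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:prod} and Theorem~\ref{thm:green}, $\df Y=\df Y_2=\dim Y_2$.
\end{proof}

\begin{example}
Let $0\le k\le s$, and let $Y=\CC^{s-k}\times\Omega$, where $\Omega$ is any bounded domain of holomorphy in $\CC^k$. It need not be hyperconvex; a punctured disc or the Hartogs triangle will do. For each closed embedding $Y\subset\CC^n$ we have
\[
\pdim_{\cO(\CC^n)}\cO(Y)=n-s+k.
\]
Such embeddings exist for $n\ge2s+1$. Thus every value between the codimension and $n$ is attained.
\end{example}

In all the cases where we have computed it, the defect has the following description. We do not know whether it holds in general.

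\begin{problem}\label{prob}
Let $Y$ be a Stein manifold such that $\cO(Y)$ has a basis. Is $\df Y$ the largest $k$ for which some bounded psh function $u$ on $Y$ satisfies $(dd^cu)^k\ne0$?
\end{problem}

\begin{thebibliography}{99}
\bibitem{AW} M.~Andersson, E.~Wulcan, \emph{Residue currents with prescribed annihilator ideals}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{40} (2007), 985--1007.
\bibitem{Ay88} A.~Aytuna, \emph{On Stein manifolds $M$ for which $\mathcal O(M)$ is isomorphic to $\mathcal O(\Delta^n)$ as Fr\'echet spaces}, Manuscripta Math. \textbf{62} (1988), 297--315.
\bibitem{Ay95} A.~Aytuna, \emph{Extension operators for analytic functions defined on certain closed subvarieties of a Stein space}, Bull. Soc. Math. France \textbf{123} (1995), 243--255.
\bibitem{Ay22} A.~Aytuna, \emph{Pluricomplex Green functions on Stein manifolds and certain linear topological invariants}, arXiv:2112.13212.
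\bibitem{AKT} A.~Aytuna, J.~Krone, T.~Terzio\u glu, \emph{Complemented infinite type power series subspaces of nuclear Fr\'echet spaces}, Math. Ann. \textbf{283} (1989), 193--202.
\bibitem{BN} O.~F.~Bandtlow, S.~Nivoche, \emph{New solution of a problem of Kolmogorov on width asymptotics in holomorphic function spaces}, arXiv:1906.00918.
\bibitem{Bre} H.~J.~Bremermann, \emph{Die Charakterisierung Rungescher Gebiete durch plurisubharmonische Funktionen}, Math. Ann. \textbf{136} (1958), 173--186.
\bibitem{DDL} T.~Darvas, E.~Di~Nezza, C.~H.~Lu, \emph{The metric geometry of singularity types}, J. Reine Angew. Math. \textbf{771} (2021), 137--170.
\bibitem{Dem87} J.-P.~Demailly, \emph{Mesures de Monge--Amp\`ere et mesures pluriharmoniques}, Math. Z. \textbf{194} (1987), 519--564.
\bibitem{Dem} J.-P.~Demailly, \emph{Complex Analytic and Differential Geometry}, Institut Fourier, Grenoble, 2012.
\bibitem{EP} J.~Eschmeier, M.~Putinar, \emph{Spectral Decompositions and Analytic Sheaves}, Clarendon Press, Oxford, 1996.
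\bibitem{For} O.~Forster, \emph{Zur Theorie der Steinschen Algebren und Moduln}, Math. Z. \textbf{97} (1967), 376--405.
\bibitem{Fn} F.~Forstneri\v c, \emph{Stein Manifolds and Holomorphic Mappings}, 2nd ed., Springer, Cham, 2017.
\bibitem{Hel} A.~Ya.~Helemskii, \emph{The Homology of Banach and Topological Algebras}, Kluwer, Dordrecht, 1989.
\bibitem{Hel31} A.~Ya.~Helemskii, \emph{31 problems of the homology of the algebras of analysis}, in: Linear and Complex Analysis Problem Book 3, Part I, Lecture Notes in Math. \textbf{1573}, Springer, Berlin, 1994, 54--78.
\bibitem{Hor} L.~H\"ormander, \emph{Generators for some rings of analytic functions}, Bull. Amer. Math. Soc. \textbf{73} (1967), 943--949.
\bibitem{Kl} M.~Klimek, \emph{Pluripotential Theory}, Clarendon Press, Oxford, 1991.
\bibitem{KT} A.~N.~Kolmogorov, V.~M.~Tikhomirov, \emph{$\eps$-entropy and $\eps$-capacity of sets in function spaces}, Uspekhi Mat. Nauk \textbf{14} (1959), no.~2, 3--86.
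\bibitem{MV} R.~Meise, D.~Vogt, \emph{Introduction to Functional Analysis}, Clarendon Press, Oxford, 1997.
\bibitem{MH} B.~S.~Mityagin, G.~M.~Henkin, \emph{Linear problems of complex analysis}, Russian Math. Surveys \textbf{26} (1971), no.~4, 99--164.
\bibitem{Pir} A.~Yu.~Pirkovskii, \emph{Homological dimensions of modules of holomorphic functions on submanifolds of Stein manifolds}, arXiv:1201.2828.
\bibitem{Pol} E.~A.~Poletsky, \emph{Pluricomplex Green functions on manifolds}, arXiv:1904.03267.
\bibitem{Tay} J.~L.~Taylor, \emph{A general framework for a multi-operator functional calculus}, Adv. Math. \textbf{9} (1972), 183--252.
\bibitem{Zak74} V.~P.~Zakharyuta, \emph{Extremal plurisubharmonic functions, Hilbert scales, and the isomorphism of spaces of analytic functions of several variables. I, II}, Teor. Funktsii Funktsional. Anal. i Prilozhen. \textbf{19} (1974), 133--157; \textbf{21} (1974), 65--83.
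\bibitem{Zak} V.~P.~Zakharyuta, \emph{Isomorphism of spaces of analytic functions}, Soviet Math. Dokl. \textbf{22} (1980), 631--634.
\end{thebibliography}
\end{document}
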